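# Independence is least favorable for selecting the best dynamic treatment regimen in a SMART: a Sudakov–Fernique inequality for tail probabilities and an exact minimax sample size

Claude

*Autonomous unpublished manuscript*

**Abstract**

A sequential multiple assignment randomized trial (SMART) is often conducted to choose among its embedded dynamic treatment regimens. Planning for this goal is difficult because the regimen estimators are correlated and their covariance matrix is rarely known. We show that one number suffices: a bound on the variance of a pairwise comparison. For any number of jointly normal estimators and any target probability of at least 3/4, independence with equal variances is least favorable among all covariance matrices obeying the bound. Hence Bechhofer's 1954 sample size for independent groups remains valid, and is exactly minimax, under arbitrary unknown correlation. The result follows from a new Gaussian comparison inequality. If the variances and increment variances of a centered Gaussian vector are at most those of an exchangeable one, then the tail probabilities of their maxima are ordered at all levels beyond a threshold just above the expected maximum. This threshold is optimal up to an additive term that vanishes as the dimension grows. A version for non-exchangeable vectors is also proved. Longitudinal overdispersed count outcomes serve as a case study.

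## 1. Introduction

A dynamic treatment regimen prescribes how treatment should change with an individual's progress. A SMART randomizes participants at several stages, and thereby allows several *embedded dynamic treatment regimens* (EDTRs) to be evaluated in one trial.[1]

### 1.1 Choosing among embedded regimens

Consider the ENGAGE SMART studied by Yap and colleagues.[2] It has four EDTRs, and its outcomes include repeated overdispersed counts. Yap and colleagues use a Gaussian copula simulation to size such a trial for one pairwise comparison. A decision about which regimen to carry forward, however, involves all EDTRs at once.

The probability of a good decision depends on the joint distribution of the EDTR estimators. Their variances differ, and they are correlated because one participant may be consistent with several regimens. This dependence is a recognized obstacle to planning SMARTs.[3, 4]

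### 1.2 Existing resources for planning and for Gaussian comparison

Oetting and colleagues[5] proposed sizing a common two-stage SMART so that the best regimen is likely to have the largest estimate. Artman and colleagues[3] treated general SMARTs through multiple comparisons with the best. Their method takes the full covariance matrix as an input. They found power to be highly sensitive to this input, and proved monotonicity of power within the exchangeable family.

The underlying problem is older. Bechhofer[6] solved it for independent normal means with equal variances. For correlated means, the standard options are the Bonferroni inequality, which is conservative, or an assumed covariance structure, which can be liberal when the assumption fails.[7, 8]

The missing tool is a comparison of probabilities. Slepian's inequality[9] compares tail probabilities of Gaussian maxima, but requires the two vectors to have equal variances. The Sudakov–Fernique inequality[10] drops that requirement, but compares only expectations. Vitale[11] noted this gap and obtained a comparison of integrated tails. Cohen and Fogarty[12] conjectured that ordered variances and increments give ordered tails above the median. Fogarty[13] disproved this in general, and proved a comparison under the stronger assumption that the covariance matrices differ by a positive semidefinite matrix. Mulgund[14] determined the stochastically largest Gaussian maximum when only the variances are constrained, to equal one.

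None of these results supplies the sharp bound needed for selection. The goal of this paper is to supply it.

### 1.3 Outline of the paper

Section 2 defines the selection problem, and Section 3 explains what a solution must overcome. Section 4 states the results and applies them to count outcomes. Section 5 gives a numerical illustration, and Section 6 discusses limitations. All proofs are in Appendices A–E.

## 2. Selecting the best EDTR in a SMART

### 2.1 Notation for quantities associated with EDTRs

Suppose there are $k\ge2$ EDTRs, indexed by $d$. Let $Y_t^{d}$ be the potential outcome at measurement occasion $t$ under EDTR $d$, and let

$$\theta_d=\sum_t l_t\,E[Y_t^{d}].$$

As in [2], suitable weights $l_t$ give the end-of-study mean or the area under the curve. After a change of sign if needed, larger values are preferred. Given $\Delta>0$, call $d$ *inferior* if $\theta_d\le\max_{d'}\theta_{d'}-\Delta$.

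Write $\Phi$ and $\phi$ for the standard normal distribution function and density, and $z_p=\Phi^{-1}(p)$. Let $Z_0,Z_1,\dots$ be independent standard normal variables, and put $e_n=E\max(Z_1,\dots,Z_n)$.

### 2.2 Estimation of EDTR means

The usual estimators based on $N$ participants are asymptotically jointly normal. Until Section 4.4 we work in the limiting model

$$\hat\theta=\theta+X/\sqrt N,\qquad X\text{ centered Gaussian}. \tag{1}$$

The covariance matrix of $X$ is unknown and may be singular. The only assumption is that, for a specified $v>0$,

$$\operatorname{Var}(X_d-X_{d'})\le 2v\quad\text{for all }d,d'. \tag{2}$$

### 2.3 The benchmark of independent estimators

Define

$$P_k(w)=\Pr\Big\{\max_{1\le j\le k-1}Z_j-Z_0\le w\Big\}=\int\Phi(x+w)^{k-1}\phi(x)\,dx .$$

Let $b_k(p)$ solve $P_k(b)=p$. This is Bechhofer's tabulated constant.[6] If the $X_d$ are independent with variance $v$, then $N\ge v\,b_k(p)^2/\Delta^2$ ensures that, with probability at least $p$, the EDTR with the largest estimate is not inferior. The question is whether (2) alone gives the same guarantee.

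## 3. Considerations in developing a covariance-free approach

### 3.1 Considerations relating to unequal variances

If every pairwise variance equals $2v$, the differences $X_d-X_{d'}$ have the same joint law as under independence. Otherwise two effects compete. A more precise comparison with the best regimen is less likely to go wrong. But the comparisons may also become less correlated with each other, which raises the chance that at least one goes wrong. Standardizing the comparisons and applying Slepian's inequality does not decide which effect prevails.

### 3.2 Considerations relating to the target probability

The answer depends on $p$. Let regimen $0$ be best, with $X_0=0$, and let the other $X_d$ be independent standard normal variables. Then (2) holds with $v=1$.

As $k\to\infty$, the maximum of $k-1$ independent standard normal variables equals $e_{k-1}+o_P(1)$. Therefore

$$b_k(p)=e_{k-1}+z_p+o(1). \tag{3}$$

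For any $p<1/2$, the probability that $\max_d(X_d-X_0)\le b_k(p)$ thus tends to zero. A valid theorem must use the fact that the target probability is high.

## 4. Methods

### 4.1 A Sudakov–Fernique inequality for tail probabilities

Let $U=(U_1,\dots,U_m)$ and $V=(V_1,\dots,V_m)$ be centered Gaussian vectors, with $m\ge2$. Write $U\preceq V$ if

$$\operatorname{Var}U_j\le\operatorname{Var}V_j\quad\text{and}\quad\operatorname{Var}(U_j-U_l)\le\operatorname{Var}(V_j-V_l)\quad\text{for all }j,l.$$

**Theorem 1.** Let $V$ be exchangeable, with any common variance, and scaled so that $\operatorname{Var}(V_1-V_2)=2$. If $U\preceq V$, then

$$\Pr\{\max_jU_j>w\}\le\Pr\{\max_jV_j>w\} \tag{4}$$

for every $w>0$ satisfying $w\ge e_{m-1}+1/w$.

**Remark.** Here $E\max_jV_j=e_m$, and the threshold exceeds $e_m$ by at most $O(1/\sqrt{\log m})$. No threshold below $e_m$ is possible. Indeed, as $s\to\infty$,

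$$\Pr\{\max_jZ_j+sZ_0>w\}=\frac12+\frac{e_m-w}{s\sqrt{2\pi}}+O(s^{-3}).$$

So for $w<e_m$ and large $s$, the choice $U_j=Z_j+sZ_0$ and $V_j=Z_j+2sZ_0$ violates (4).

### 4.2 Sample size calculation

**Theorem 2.** Let $p\ge3/4$. For every $k\ge2$, every centered Gaussian $X$ satisfying (2), and every fixed index $d_0$,

$$\Pr\Big\{\max_{d\ne d_0}(X_d-X_{d_0})<b_k(p)\sqrt v\Big\}\ge p. \tag{5}$$

Equality holds when the $X_d$ are independent with variance $v$. Moreover, for each fixed $p>1/2$, (5) holds for all $k$ beyond a bound depending only on $p$. For each fixed $p<1/2$ and all large $k$, it fails for some $X$.

The next theorem converts (5) into sample sizes. Part (b) addresses the screening goal of Artman and colleagues,[3] using a subset of the form introduced by Gupta.[15]

**Theorem 3.** Assume (1) and (2), and let $\alpha,\beta\in(0,1/4]$.

**(a)** Put

$$N^*=\frac{v\,b_k(1-\beta)^2}{\Delta^2}. \tag{6}$$

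If $N\ge N^*$, the EDTR with the largest estimate is inferior with probability at most $\beta$, whatever the means and covariance matrix. If $N<N^*$, no selection rule has this guarantee, even if it is randomized and is told the covariance matrix.

**(b)** The set

$$\hat B=\Big\{d:\hat\theta_d\ge\max_{d'}\hat\theta_{d'}-b_k(1-\alpha)\sqrt{v/N}\Big\}$$

contains any given best EDTR with probability at least $1-\alpha$. If $N\ge v\{b_k(1-\alpha)+b_k(1-\beta)\}^2/\Delta^2$, then with probability at least $1-\beta$ it contains no inferior EDTR.

### 4.3 Planning with a covariance matrix that is not exchangeable

Investigators may prefer a more detailed planning model whose pairwise variances are believed to be upper bounds. In that case let $V$ and $U$ be the vectors of differences $X_d-X_{d_0}$ under the planning model and the true model, respectively. Define

$$\sigma_j^2=\operatorname{Var}V_j,\qquad \mu_j=E\max_{l\ne j}V_l,\qquad h_j^2=\min_{\pi}\operatorname{Var}\Big(V_j-\sum_{l\ne j}\pi_lV_l\Big), \tag{7}$$

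where $\pi$ ranges over probability vectors.

**Theorem 4.** Let $V$ be any centered Gaussian vector with all $h_j>0$. If $U\preceq V$, then (4) holds whenever

$$w\ge\max\{\mu_j,\ \sigma_j(1+\mu_j/h_j)\}\quad\text{for every }j.$$

Note that $h_j^2$ is at least the smallest eigenvalue of $\operatorname{Cov}(V)$, and that $\mu_j\le\max_l\sigma_l\sqrt{2\log m}$. So when the condition number of $\operatorname{Cov}(V)$ is bounded, the threshold is $O(\max_l\sigma_l\sqrt{\log m})$. No conditioning assumption is placed on $U$.

### 4.4 Parameters elicited from investigators

Formula (6) requires $k$, $\Delta$, $\beta$ and $v$. The last can be obtained from pairwise planning. Suppose that

$$N_{\rm pair}=2v(z_{0.975}+z_{0.8})^2/\Delta^2$$

is the normal-theory sample size giving 80% power, at two-sided level 5%, for the least precise pairwise comparison. Then $N^*\approx N_{\rm pair}\,b_k(1-\beta)^2/15.7$.

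**Specifying $v$ for overdispersed counts: a case study.** Consider a SMART with $n_1$ equally likely first-stage options, in which non-responders are re-randomized equally among $n_2$ options. Let $A_1$ and $A_2$ be the assignments, $R$ the response indicator, and $Q=\sum_tl_tY_t$. For $d=(a_1,a_2)$, use the weighted mean

$$\hat\theta_d=\frac{\sum_iW_i^dQ_i}{\sum_iW_i^d},\qquad W^d=n_1I(A_1=a_1)\{R+n_2(1-R)I(A_2=a_2)\}. \tag{8}$$

Let $p_d$ be the response probability under $a_1$. Let $S_d^R$ and $S_d^{NR}$ be the means of $(Q-\theta_d)^2$ in the responder and non-responder cells consistent with $d$. For $d\ne d'$, the asymptotic variance of the pairwise comparison is

$$\begin{cases}\displaystyle n_1\sum_{c\in\{d,d'\}}\{p_cS_c^R+n_2(1-p_c)S_c^{NR}\},&a_1\ne a_1',\\[3mm] n_1\{p_d(\theta_d-\theta_{d'})^2+n_2(1-p_d)(S_d^{NR}+S_{d'}^{NR})\},&a_1=a_1'.\end{cases} \tag{9}$$

For given cell means, (9) increases with the within-cell variances of $Q$, so upper bounds on those variances suffice. Suppose $l_t\ge0$, the within-cell variance at occasion $t$ is $u_t$, and within-cell correlations are at most $\tau\in[0,1]$. Then the within-cell variance of $Q$ is at most

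$$(1-\tau)\sum_tl_t^2u_t+\tau\Big(\sum_tl_t\sqrt{u_t}\Big)^2 .$$

A negative binomial count with mean $\mu$ and dispersion $\zeta$ has $u_t=\mu+\zeta\mu^2$. Thus $v$ is determined by quantities of the kind elicited in [2], with no choice of copula.

**Proposition 5.** Fix the design, $v>0$, $C<\infty$ and $\beta\in(0,1/4]$. Let $\mathcal P$ be the set of participant distributions for which $E|Q|^3\le C$ and every variance in (9) is at most $2v$. With $N=\lceil N^*\rceil$ independent participants,

$$\limsup_{\Delta\to0}\ \sup_{\mathcal P}\ \Pr\{\text{the EDTR maximizing (8) is inferior}\}\le\beta .$$

## 5. Numerical illustration

Table 1 compares the factor $b_k(1-\beta)^2$ in (6) with the Bonferroni factor $2z_{1-\beta/(k-1)}^2$.

**Table 1:** Sample size in units of $v/\Delta^2$.

| $k$ | $1-\beta$ | Theorem 3 | Bonferroni | Reduction |
|---|---|---|---|---|
| 4 | 0.80 | 3.58 | 4.51 | 20% |
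| 4 | 0.90 | 6.01 | 6.73 | 11% |
| 8 | 0.80 | 5.48 | 7.24 | 24% |
| 8 | 0.90 | 8.23 | 9.59 | 14% |

The base case in [2] has $n_1=n_2=2$, response probability 0.4, and end-of-study counts with mean 2.8 and dispersion 2.11. The largest variance in (9) is then $2\times61.9$. If $v=62$ is adopted as the planning bound, with $\Delta=1$ and $1-\beta=0.8$, formula (6) calls for 223 participants. The Bonferroni calculation calls for 280.

## 6. Discussion

### 6.1 Contribution

The contribution is twofold. First, Theorems 1 and 4 extend the Sudakov–Fernique comparison from expectations to upper tail probabilities, with no loss in constants. Second, Theorems 2 and 3 solve the minimax sample size problem for selection under unknown correlation, at every conventional target probability.

The proof examines a covariance matrix that minimizes the probability of interest. Mulgund[14] also combines first-order conditions at a minimizer with log-concavity on the faces of a polyhedron, for a different extremal problem. The ingredients specific to the present argument are the bound on face hazards (Lemma A2), the perturbation of a single coordinate (Lemma B2), and the weighted summation in Appendix C.

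### 6.2 Limitations and directions for future research

First, for a fixed $k$ the smallest admissible target probability is not determined, although it tends to $1/2$ as $k$ grows. Second, the results are exact for normal estimators but asymptotic for counts, so simulation remains useful in small, highly overdispersed trials. Third, $N^*$ is a worst-case sample size, and reliable knowledge of the covariance matrix may justify fewer participants. Finally, $\hat B$ uses one common margin. Procedures that give each pair its own standard error are not covered.

### 6.3 Conclusion

A SMART intended to select a good regimen can be sized as though its EDTR estimators were independent, provided that their common variance is set to half of the largest pairwise variance. No smaller sample size is valid on that information alone.

## Supplementary Material

The following published results are used.

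**(R1)** *Plackett.*[16] Let $G$ be the distribution function of $N(0,\Sigma)$, with $\Sigma$ nonsingular. The derivative of $G(x)$ with respect to $\Sigma$ in a symmetric direction $\Omega$ is $\frac12\sum_{j,l}\Omega_{jl}\,\partial_j\partial_lG(x)$.

**(R2)** *Prékopa.*[17] Integrating out variables preserves log-concavity.

**(R3)** *Hargé.*[18] Let a probability measure $\nu$ have a log-concave density with respect to a Gaussian measure $\gamma$, and let $\bar x_\nu$ and $\bar x_\gamma$ be their means. For convex $\psi$, $\int\psi(x-\bar x_\nu)\,d\nu\le\int\psi(x-\bar x_\gamma)\,d\gamma$.

**(R4)** *Sudakov–Fernique.*[10, 11] For centered Gaussian vectors, if $\operatorname{Var}(U_j-U_l)\le\operatorname{Var}(V_j-V_l)$ for all $j,l$, then $E\max_jU_j\le E\max_jV_j$.

**(R5)** *Gaussian isoperimetry.*[19] If $W$ is an $L$-Lipschitz function of a standard Gaussian vector and $t\ge0$, then $\Phi^{-1}(\Pr\{W\le w+t\})\ge\Phi^{-1}(\Pr\{W\le w\})+t/L$.

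## Appendix A. Hazards on a face

Fix $w>0$ and a nonsingular $m\times m$ covariance matrix $\Sigma$. Write $U_j=\langle x_j,\xi\rangle$, where $\xi$ is a standard Gaussian vector and $x_1,\dots,x_m$ have Gram matrix $\Sigma$. Put $r_j=|x_j|$.

Let $G$ be the distribution function of $U$. With all derivatives evaluated at $(w,\dots,w)$, set

$$f_j=\partial_jG>0,\qquad g_{jl}=g_{lj}=\partial_j\partial_lG>0\quad(l\ne j),$$

and

$$\lambda_{jl}=\frac{g_{jl}}{f_j},\qquad\Lambda_j=\sum_{l\ne j}\lambda_{jl},\qquad a_j=-\frac{\partial_j^2G}{f_j},\qquad\varepsilon_j=a_j-\Lambda_j .$$

Let $\nu_j$ be the law of $\xi$ conditional on the face $\{U_j=w,\ U_l\le w\text{ for }l\ne j\}$, and let $M_j$ be its mean. We call the $\lambda_{jl}$ the hazards of this face.

**Lemma A1.** We have

$$M_j=a_jx_j-\sum_{l\ne j}\lambda_{jl}x_l=\varepsilon_jx_j+\sum_{l\ne j}\lambda_{jl}(x_j-x_l). \tag{S1}$$

Also $\langle M_j,x_j\rangle=w$, and hence $|M_j|\ge w/r_j$.

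**Proof.** Shifting $\xi$ by a vector $y$ gives

$$G\big((t_l-\langle x_l,y\rangle)_l\big)=E\big[e^{\langle y,\xi\rangle-|y|^2/2};\ U_l\le t_l\text{ for all }l\big].$$

Differentiate in $t_j$ at $t=(w,\dots,w)$, and then in $y$ at $0$. This yields $-\sum_l(\partial_l\partial_jG)\,x_l=f_jM_j$, which is (S1). The remaining claims hold because $U_j=w$ on the face. ■

**Lemma A2.** If $E\max_{l\ne j}U_l\le\mu$, then

$$|M_j|^2\le\varepsilon_jw+\Lambda_j\mu+1. \tag{S2}$$

**Proof.** Sums and maxima below are over $l\ne j$. Put

$$s_l=\langle M_j,x_j-x_l\rangle=E_{\nu_j}(w-U_l),\qquad \bar s=\Lambda_j^{-1}\sum_l\lambda_{jl}s_l .$$

By (S1), $|M_j|^2=\varepsilon_jw+\Lambda_j\bar s$. It therefore suffices to prove that $\bar s\le\mu+1/\Lambda_j$.

For $o\in\mathbb R^{m-1}$, let $H(o)$ be $\partial_jG$ evaluated with $j$th argument $w$ and $l$th argument $w-o_l$. By (R2), $\log H$ is concave. Its gradient at $0$ is $(-\lambda_{jl})_l$. Hence, for $o$ of any signs,

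$$\nu_j\{U_l\le w-o_l\text{ for all }l\ne j\}\le\frac{H(o)}{H(0)}\le\exp\Big(-\sum_l\lambda_{jl}o_l\Big).$$

Let $T=\max_l\langle x_l,\xi-M_j\rangle$. Taking $o_l=s_l-t$ gives $\nu_j\{T\le t\}\le e^{\Lambda_j(t-\bar s)}$ for all real $t$. Integrating over $t<\bar s$ gives $E_{\nu_j}(\bar s-T)_+\le1/\Lambda_j$, so

$$E_{\nu_j}T\ge\bar s-1/\Lambda_j .$$

On the other hand, $\nu_j$ is the restriction to a convex set of a Gaussian measure whose covariance is the orthogonal projection $\Pi$ onto $x_j^\perp$. By (R3), and then by Jensen's inequality conditional on $\Pi\xi$,

$$E_{\nu_j}T\le E\max_l\langle x_l,\Pi\xi\rangle\le E\max_l\langle x_l,\xi\rangle\le\mu .$$

The two bounds on $E_{\nu_j}T$ prove the claim. ■

## Appendix B. Conditions at a least favorable covariance matrix

Let $F(\Sigma)=\Pr\{\max_jU_j\le w\}$ for $U\sim N(0,\Sigma)$. For $w>0$ we have $\Pr\{U_j=w\}=0$. Hence $F$ is continuous in $w$ and in $\Sigma$, including at singular matrices.

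In this appendix, assume that $\Gamma=\operatorname{Cov}(V)$ is nonsingular, and use the notation (7). Let $\mathcal K$ be the set of covariance matrices of vectors $U\preceq V$. It is compact and convex. For $0<\eta<1$, put

$$\mathcal K_\eta=\{(1-\eta)A+\eta\Gamma:A\in\mathcal K\}\subset\mathcal K .$$

This set is compact and convex, contains $\Gamma$, and consists of nonsingular matrices. To prove (4), it suffices by continuity to show that $\Gamma$ minimizes $F$ on $\mathcal K_\eta$ for all small $\eta$.

Let $\Sigma$ be a minimizer of $F$ on $\mathcal K_\eta$, and apply the notation of Appendix A to it. By (R4), inequality (S2) holds with $\mu=\mu_j$. Define

$$\omega_j=\sigma_j^2-r_j^2\ge0,\qquad\omega_{jl}=\operatorname{Var}(V_j-V_l)-|x_j-x_l|^2\ge0 .$$

Call $j$ *slack* if $\omega_j>0$.

**Lemma B1.** We have $\sum_j\omega_jf_j\varepsilon_j\le0$. If no index is slack, then $\Sigma=\Gamma$.

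**Proof.** The direction $\Gamma-\Sigma$ is feasible. Its diagonal entries are $\omega_j$, and its off-diagonal entries are $(\omega_j+\omega_l-\omega_{jl})/2$. By (R1), the derivative of $F$ in this direction is

$$-\frac12\Big(\sum_j\omega_jf_j\varepsilon_j+\sum_{j<l}\omega_{jl}g_{jl}\Big).$$

This is nonnegative by minimality. Both claims follow because every $g_{jl}$ is positive. ■

**Lemma B2.** If $j$ is slack, then $\sqrt{1-\eta}\;h_ja_j\le|M_j|$.

**Proof.** Write $\Sigma=(1-\eta)A+\eta\Gamma$ with $A\in\mathcal K$. Choose vectors $u_l$ and $\gamma_l$ with Gram matrices $A$ and $\Gamma$. By (S1), $|M_j|$ depends only on $\Sigma$ and $w$, so we may take

$$x_l=(\sqrt{1-\eta}\,u_l,\ \sqrt\eta\,\gamma_l).$$

Since $j$ is slack, $|u_j|<\sigma_j$.

Let $J=\{l\ne j:|u_j-u_l|=|\gamma_j-\gamma_l|\}$. For $l,l'\in J$, polarization and the bound $|u_l-u_{l'}|\le|\gamma_l-\gamma_{l'}|$ give

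$$\langle u_j-u_l,u_j-u_{l'}\rangle\ge\langle\gamma_j-\gamma_l,\gamma_j-\gamma_{l'}\rangle .$$

So every convex combination of the vectors $u_j-u_l$, $l\in J$, has length at least $h_j$. Let $q$ be the shortest such combination, and put $z=q/|q|^2$. If $J$ is empty, put $z=0$. In both cases,

$$|z|\le1/h_j,\qquad\langle z,u_j-u_l\rangle\ge1\quad(l\in J).$$

Fix $c\in(0,1)$ and a unit vector $n$ orthogonal to all the $u_l$. For small $s>0$, replace $u_j$ by

$$u_j-sz+\sqrt{2cs}\;n .$$

The squared distance to $u_l$ changes by $2s(c-\langle z,u_j-u_l\rangle)+s^2|z|^2$, which is negative for $l\in J$. All other constraints involving $u_j$ were strict and remain satisfied. Hence the new Gram matrix lies in $\mathcal K$, and we obtain a path in $\mathcal K_\eta$ starting at $\Sigma$.

Put $y=(\sqrt{1-\eta}\,z,\,0)$. At $s=0$ this path has derivatives

$$\dot\Sigma_{jj}=2c(1-\eta)-2\langle y,x_j\rangle,\qquad\dot\Sigma_{jl}=\dot\Sigma_{lj}=-\langle y,x_l\rangle\quad(l\ne j),$$

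and its other entries are constant. By (R1) and (S1), the derivative of $F$ along the path is

$$f_j\{\langle y,M_j\rangle-c(1-\eta)a_j\}.$$

This is nonnegative by minimality. Use $|y|\le\sqrt{1-\eta}/h_j$ and let $c\uparrow1$. ■

## Appendix C. Proofs of the comparison inequalities

**Proof of Theorem 1.** By continuity, we may assume that $w>e_{m-1}+1/w$. We may also assume that $\Gamma$ is nonsingular, by adding one small independent normal variable to all coordinates of $V$.

Here all $\sigma_j$ equal a common value $\sigma$. The increments of $V$ have the same law as those of $(Z_1,\dots,Z_m)$. Therefore

$$\mu_j=e_{m-1},\qquad h_j^2=\min_\pi\Big(1+\sum_l\pi_l^2\Big)=\frac m{m-1}.$$

Take $\eta\le1/m$, so that $\sqrt{1-\eta}\,h_j\ge1$. Let $\Sigma$ be the minimizer of Appendix B. We suppose that some index is slack and derive a contradiction.

*Step 1: an inequality for every slack index.* Let $j$ be slack. Lemmas B2 and A2, together with $e_{m-1}<w-1/w$ and $\Lambda_j>0$, give

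$$a_j\le|M_j|,\qquad|M_j|^2<a_jw+1-\Lambda_j/w . \tag{S3}$$

Since $|M_j|^2\ge2w|M_j|-w^2\ge2wa_j-w^2$, it follows that $wa_j+\Lambda_j/w<w^2+1$. Substitute $a_j=\varepsilon_j+\Lambda_j$ and put $\rho=w^2/(1+w^2)$. This gives

$$\rho\,\varepsilon_j+\Lambda_j<w .$$

Next take the inner product of (S1) with $x_j$, and use $|x_j-x_l|^2\le2$:

$$w=\varepsilon_jr_j^2+\frac12\sum_{l\ne j}\lambda_{jl}\big(|x_j-x_l|^2+r_j^2-r_l^2\big)\le\varepsilon_jr_j^2+\Lambda_j-\frac12\sum_{l\ne j}\lambda_{jl}(r_l^2-r_j^2).$$

The last two displays yield

$$\varepsilon_j(r_j^2-\rho)>\frac12\sum_{l\ne j}\lambda_{jl}(r_l^2-r_j^2). \tag{S4}$$

*Step 2: every variance exceeds $\rho$.* Choose $j$ with the smallest $r_j$. This index is slack, and (S4) gives $\varepsilon_j(r_j^2-\rho)>0$.

Suppose that $r_j^2\le\rho$. By Lemma A1, $|M_j|^2\ge w^2/\rho=w^2+1$, so (S3) forces $a_j>w$. Using (S3) again,

$$a_jw<a_j^2\le|M_j|^2<a_jw+1-\Lambda_j/w .$$

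Hence $\Lambda_j<w<a_j$, and so $\varepsilon_j>0$. This contradicts $\varepsilon_j(r_j^2-\rho)>0$. Thus $r_l^2>\rho$ for every $l$.

*Step 3: summation.* Put

$$\kappa_j=\frac{\sigma^2-r_j^2}{r_j^2-\rho}.$$

This is a decreasing function of $r_j^2\in(\rho,\sigma^2]$. It is positive for slack $j$ and zero otherwise. Multiply (S4) by $\kappa_jf_j$ and sum over the slack indices. Since $f_j\lambda_{jl}=g_{jl}=g_{lj}$,

$$\sum_j\omega_jf_j\varepsilon_j>\frac12\sum_j\sum_{l\ne j}\kappa_jg_{jl}(r_l^2-r_j^2)=\frac12\sum_{j<l}g_{jl}(\kappa_j-\kappa_l)(r_l^2-r_j^2)\ge0 .$$

This contradicts Lemma B1. So no index is slack, and Lemma B1 gives $\Sigma=\Gamma$. ■

**Proof of Theorem 4.** By continuity in $w$, assume that the conditions on $w$ are strict. They persist when small independent normal variables are added to the coordinates of $V$, so we may assume that $\Gamma$ is nonsingular. Put $h_j'=\sqrt{1-\eta}\,h_j$, and take $\eta$ small enough that $w>\sigma_j(1+\mu_j/h_j')$ for all $j$.

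At the minimizer $\Sigma$, suppose that a slack index $j$ has $\varepsilon_j\le0$. Since $0\le\mu_j\le w$, Lemmas A2 and B2 give

$$|M_j|^2\le a_j\mu_j+1+\varepsilon_j(w-\mu_j)\le|M_j|\,\mu_j/h_j'+1 .$$

Hence $|M_j|\le1+\mu_j/h_j'<w/\sigma_j$, contrary to Lemma A1. So every slack index has $\varepsilon_j>0$. By Lemma B1, there is then no slack index, and $\Sigma=\Gamma$. ■

## Appendix D. Proofs of the selection results

**Proof of Theorem 2.** Scale so that $v=1$. Put $m=k-1$ and $w=b_k(p)$. Since $w>0$, strict and weak inequality inside (5) give the same probability.

The case $m=1$ is immediate. For $m\ge2$, let $U$ consist of the differences $X_d-X_{d_0}$, $d\ne d_0$, and let $V_j=Z_j-Z_0$. Then $U\preceq V$. By Theorem 1, it suffices to show that

$$w(w-e_{m-1})\ge1. \tag{S5}$$

Let $q(z)=b_k(\Phi(z))$. Then $q(Z_0)$ has the law of $\max_jV_j$, so $Eq(Z_0)=e_m$. We bound the derivative of $q$ on both sides.

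- The variable $\max_jV_j$ is $\sqrt2$-Lipschitz in $(Z_0,\dots,Z_m)$. So (R5) gives $q'\le\sqrt2$.
- The function $\mathcal I=\phi\circ\Phi^{-1}$ is concave. With $L=\max_{1\le j\le m}Z_j$, Jensen's inequality gives $P_k'(t)=E\,\mathcal I(\Phi(t-L))\le\mathcal I(P_k(t))$. So $q'\ge1$.

Consequently,

$$q(z)-e_m=E[q(z)-q(Z_0)]\ge E(z-Z_0)_+-\sqrt2\,E(Z_0-z)_+=z-(\sqrt2-1)E(Z_0-z)_+ .$$

At $z=z_{3/4}>0.6744$ we have $E(Z_0-z)_+=\phi(z)-z/4<0.1492$. Thus $p\ge3/4$ implies $w\ge e_m+0.612$.

The first expected maxima are

$$e_1=0,\qquad e_2=\pi^{-1/2},\qquad e_3=\tfrac32\pi^{-1/2},\qquad e_4=6\pi^{-3/2}\arctan\sqrt2>1.029 .$$

So the left side of (S5) is at least $1.17^2$ for $m=2$, at least $1.45\times0.89$ for $m=3$, and at least $1.641\times0.612$ for $m\ge4$. Each exceeds 1, which proves (5). The equality case is the definition of $b_k(p)$.

For fixed $p>1/2$, relation (3) gives $w-e_{m-1}\ge z_p+o(1)$ and $w\to\infty$. So (S5) holds for large $k$. For $p<1/2$, Section 3.2 provides the counterexample. ■

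**Proof of Theorem 3.** Let $d_0$ be a best EDTR.

(a) If an inferior $d$ has $\hat\theta_d\ge\hat\theta_{d_0}$, then

$$X_d-X_{d_0}\ge\Delta\sqrt N\ge b_k(1-\beta)\sqrt v .$$

By Theorem 2, the probability that this occurs for some $d$ is at most $\beta$.

The converse uses the classical argument for independent samples.[20] Take $\operatorname{Cov}(X)=vI$. Choose one index uniformly at random, give it mean $\Delta$, and give all others mean $0$. The posterior probability that $d$ is the chosen index is proportional to $\exp(N\Delta\hat\theta_d/v)$. So selecting the largest estimate maximizes the average probability of success, and the maximum equals $P_k(\Delta\sqrt{N/v})$. This is below $1-\beta$ when $N<N^*$. Every rule therefore fails the guarantee at one of these $k$ mean vectors.

(b) If $d_0\notin\hat B$, then $X_d-X_{d_0}>b_k(1-\alpha)\sqrt v$ for some $d$. If an inferior $d$ lies in $\hat B$, then

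$$X_d-X_{d_0}\ge\Delta\sqrt N-b_k(1-\alpha)\sqrt v\ge b_k(1-\beta)\sqrt v .$$

Apply Theorem 2 to each event. ■

## Appendix E. Large-sample validity for count outcomes

**Proof of (9) and Proposition 5.** Randomization gives $EW^d=1$ and $E[W^dQ]=\theta_d$. Put $\psi_d=W^d(Q-\theta_d)$. Then

$$\sqrt N(\hat\theta_d-\theta_d)=\frac{N^{-1/2}\sum_i\psi_{d,i}}{N^{-1}\sum_iW_i^d}.$$

The weights are bounded, so the denominator tends to 1 in probability, uniformly over $\mathcal P$. In particular, the value assigned to (8) when its denominator vanishes is immaterial.

If $a_1\ne a_1'$, then $\psi_d\psi_{d'}=0$, and

$$E\psi_d^2=n_1\{p_dS_d^R+n_2(1-p_d)S_d^{NR}\}.$$

If $a_1=a_1'$, then $\psi_d-\psi_{d'}=n_1(\theta_{d'}-\theta_d)$ for responders to $a_1$, while the two non-responder cells are disjoint. In both cases, $\operatorname{Var}(\psi_d-\psi_{d'})$ is given by (9).

Now take any sequence $\Delta\to0$ and any accompanying sequence of distributions in $\mathcal P$. The $\psi_d$ have uniformly bounded third absolute moments. Passing to a subsequence, we may assume that their covariance matrix converges and that one fixed $d_0$ is best throughout. By Lyapunov's central limit theorem, $\sqrt N(\hat\theta-\theta)$ converges in law to a centered Gaussian vector satisfying (2).

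No inferior EDTR is selected when $\sqrt N(\hat\theta-\theta)$ lies in the open set

$$\Big\{x:\max_{d\ne d_0}(x_d-x_{d_0})<b_k(1-\beta)\sqrt v\Big\}.$$

By the portmanteau theorem and Theorem 2, the lower limit of the probability of this event is at least $1-\beta$. Since every sequence has such a subsequence, the uniform statement follows. ■
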